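\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\h{\mathbb{H}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Sharp Berry--Esseen theorems for monotone independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of convergence in the monotone central limit theorem. For identically distributed summands with third Lyapunov fraction at most $L$, the largest possible Kolmogorov distance to the arcsine law is asymptotic to $2^{1/4}\pi^{-1}\sqrt{L\log(1/L)}$, while the Wasserstein distance is $O(L)$. For a fixed distribution with third moment $m_3$, the Kolmogorov distance is $(2^{1/4}\pi^{-1}|m_3|^{1/2}+o(1))n^{-1/4}$ provided that $|x|^3\log(e+|x|)$ is integrable. The logarithm cannot be replaced by any function of smaller order. The rate $n^{-1/4}$ was previously known under a sixth moment. For summands with different distributions, the optimal bound has order $L^{1/4}$. The estimates parallel the principle from \cite{JOW2024} that a digraph convolution is governed by the Boolean convolution of its inputs and by the continuum limit of the digraph. We also obtain a sharp bound in the L\'evy distance that holds for all digraphs at once.
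\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Berry--Esseen theorem bounds the error in the classical central limit theorem by a constant times the third Lyapunov fraction, so that a third moment gives the rate $n^{-1/2}$. Esseen \cite{Esseen1956} computed the leading term of the error for a fixed distribution, and Chistyakov \cite{Chistyakov2002} found the best constant in the limit of small Lyapunov fraction. The same questions arise for the other independences in Muraki's classification \cite{Muraki2003}, which are free, Boolean, monotone, and antimonotone independence. The free case was studied by Kargin \cite{Kargin2007}, Chistyakov and G\"otze \cite{CG2008}, and Neufeld \cite{Neufeld2023}, and the Boolean case by Arizmendi and Salazar \cite{AS2018}. Very recently, Maejima and Sakuma treated both cases under low moment assumptions \cite{MS2026free,MS2026Boolean}.

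Less is known for monotone independence, and hence for antimonotone independence, which only reverses the order of the summands. Muraki \cite{Muraki2000,Muraki2001} showed that the central limit distribution is the arcsine law, and Wang \cite{Wang2014} extended the theorem to unbounded summands; see also \cite{AW2014}. Arizmendi, Salazar, and Wang \cite{ASW2021} obtained rates in the Kolmogorov distance for identically distributed summands. They proved the bound $O(n^{-1/8})$ under a fourth moment and $O(n^{-1/4})$ under a sixth moment, and showed that the exponent $1/4$ cannot be improved. There are also estimates for Cauchy transforms in the operator-valued setting \cite{JekelLiu2020,ABT2022}. To our knowledge, the optimal rate has remained open in the two situations covered by the classical theorem: a third moment only, and summands with different distributions.

We settle both cases. Our results are related to the work of Jekel, Oussi, and Wysocza\'nski \cite{JOW2024} on the convolutions $\boxplus_G$ associated to directed graphs. They showed that the limit of $\boxplus_{G_n}(\mu_n)$ is determined by two separate pieces of data, the limit of the \emph{Boolean} convolution powers of $\mu_n$ and the \emph{continuum limit} of the digraphs $G_n$. Monotone convolution corresponds to the digraph $([n],<)$, and both parts of this principle have analogs in our proofs.
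\begin{itemize}
\item \textbf{Boolean coordinates.} Moments enter only through the distance between the Boolean convolution of the summands and the Bernoulli law, measured with $K$-transforms. All of our examples are also easy to write down in these coordinates.
\item \textbf{The continuum limit.} The limit of $([n],<)$ turns the equations for $\boxplus_G$ into an ordinary differential equation. We use the actual Boolean power as the input to this equation, and show that the finite system nearly preserves its first integral, even very close to the real axis. The first integral contains a logarithmic potential, which is the source of the logarithms in our results.
\end{itemize}

\subsection{Results}

Let $\gamma$ be the arcsine law, with density $\pi^{-1}(2-x^2)^{-1/2}$ on $(-\sqrt2,\sqrt2)$. For $\mu\in\cP(\R)$, write
\[
D_\mu(x)=\mu((-\infty,x])-\gamma((-\infty,x]),\qquad \kappa(x)=\min\bigl(1,\bigl||x|-\sqrt2\bigr|\bigr).
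\]
The Kolmogorov and Wasserstein distances to $\gamma$ are $d_K(\mu,\gamma)=\sup|D_\mu|$ and $W_1(\mu,\gamma)=\int|D_\mu|\,dx$.

A \emph{normalized family} consists of centered measures $\mu_1,\dots,\mu_n\in\cP(\R)$ with variances $\sigma_j^2>0$ such that $\sum_j\sigma_j^2=1$. Its Lyapunov fractions and their truncated versions are
\[
L_p=\sum_j\int|x|^p\,d\mu_j,\qquad
\Lambda=\sum_j\int x^2\min(1,|x|)\,d\mu_j,\qquad
\Lambda'=\sum_j\int x^2\min(1,x^2)\,d\mu_j.
\]
Note that $\Lambda^2\le\Lambda'\le\Lambda\le\min(1,L_p)$ for $2<p\le3$. We call $\mu$ \emph{standardized} if it has mean $0$ and variance $1$. In that case, $n$ copies of the dilation of $\mu$ by $n^{-1/2}$ form a normalized family, and we denote their monotone convolution by $\mu^{(n)}$. For this family, $L_3=\beta_3(\mu)/\sqrt n$, where $\beta_3(\mu)=\int|x|^3\,d\mu$. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

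Our main estimate needs only a second moment. It shows that the classical rate holds everywhere except near the two edges of the arcsine law.

\begin{theorem}[Identically distributed summands] \label{thm: iid}
Let $\mu$ be standardized and $n\ge1$. Then for all $x\ne\pm\sqrt2$,
\begin{equation} \label{eq: nonuniform}
|D_{\mu^{(n)}}(x)|\le C\,\frac{\Lambda+\Lambda'\log(e/\kappa(x))}{\sqrt{\kappa(x)}}.
\end{equation}
Moreover,
\[
d_K(\mu^{(n)},\gamma)\le C\sqrt{\Lambda+\Lambda'\log(e/\Lambda)},\qquad W_1(\mu^{(n)},\gamma)\le C\Lambda.
\]
\end{theorem}

The logarithm in the Kolmogorov bound is necessary. In fact, we can evaluate the worst case asymptotically.

\begin{theorem}[The asymptotically best constant] \label{thm: worst case}
Let $\Delta(L)$ be the supremum of $d_K(\mu^{(n)},\gamma)$ over all standardized $\mu$ and all $n$ with $\beta_3(\mu)/\sqrt n\le L$. Then
\[
\lim_{L\to0}\frac{\Delta(L)}{\sqrt{L\log(1/L)}}=\frac{2^{1/4}}{\pi}.
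\]
\end{theorem}

For a fixed distribution, we obtain the leading term and the optimal moment condition.

\begin{theorem}[A fixed distribution] \label{thm: fixed}
~
\begin{enumerate}
\item If $\mu$ is standardized and $\beta_3(\mu)<\infty$, then $d_K(\mu^{(n)},\gamma)=o(n^{-1/4}\sqrt{\log n})$.
\item If moreover $\int|x|^3\log(e+|x|)\,d\mu<\infty$, then
\[
\lim_{n\to\infty}n^{1/4}d_K(\mu^{(n)},\gamma)=\frac{2^{1/4}}{\pi}\left|\int x^3\,d\mu\right|^{1/2}.
\]
\item Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing with $g(x)=o(\log x)$. Then there is a standardized $\mu$ with $\int|x|^3g(|x|)\,d\mu<\infty$ and $\limsup_n n^{1/4}d_K(\mu^{(n)},\gamma)=\infty$.
\end{enumerate}
\end{theorem}

In contrast to classical probability, allowing different distributions changes the exponent.

\begin{theorem}[Summands with different distributions] \label{thm: general}
Let $\mu_1,\dots,\mu_n$ be a normalized family and $\widehat\mu=\mu_1\rhd\dots\rhd\mu_n$. Then
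\[
|D_{\widehat\mu}(x)|\le C\left(\frac{\Lambda}{\kappa(x)+\sqrt\Lambda}\right)^{1/2}\text{ for all }x,
\qquad\text{and hence}\qquad d_K(\widehat\mu,\gamma)\le C\Lambda^{1/4}.
\]
Conversely, for each $p>2$, there is $c_p>0$ and there are normalized families with $L_p$ arbitrarily small and $d_K(\widehat\mu,\gamma)\ge c_pL_p^{1/4}$.
\end{theorem}

Finally, consider a finite digraph $G=(V,E)$ and a normalized family $(\mu_v)_{v\in V}$. Let $\gamma_G$ be the $G$-convolution of the Bernoulli laws $\frac12(\delta_{-\sigma_v}+\delta_{\sigma_v})$. This measure plays the role of the Gaussian: by \cite[\S4.1]{JOW2024}, its moments depend only on the counts of homomorphisms from rooted trees into $G$, weighted by the variances. It may have atoms, so we use the L\'evy distance $d_L$.

\begin{theorem}[General digraphs] \label{thm: digraph}
For every finite digraph $G$ and every normalized family,
\[
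d_L\bigl(\boxplus_G((\mu_v)_{v\in V}),\gamma_G\bigr)\le C\Lambda^{1/4}.
\]
There are examples with $L_3$ arbitrarily small for which the left-hand side is at least $cL_3^{1/4}$.
\end{theorem}

\subsection{Remarks and Questions}

Several of our tools come from earlier work. The idea of following the \emph{square} of the reciprocal Cauchy transform along the iteration is used in \cite{Wang2014,ASW2021}, and the upper bound in Theorem \ref{thm: general} has the same order as the $n^{-1/8}$ bound of \cite{ASW2021}. Our smoothing inequality is a form of Pleijel's \cite{Pleijel1963}. The main new step for identically distributed summands is the estimate \eqref{eq: occupation}, which says that an orbit spends little time near any given real point. This has no useful counterpart for different distributions, since a single summand can place a singularity exactly where the orbit is at that moment.

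We leave three finer questions open. What is the asymptotically best constant in Theorem \ref{thm: general}? What is the optimal Wasserstein rate in that setting? Our estimates place its exponent between $1/2$ and $3/4$. And what is the true rate for a fixed distribution with vanishing third moment, for which Theorem \ref{thm: fixed} gives $o(n^{-1/4})$?

\subsection{Organization}

In \S\ref{sec: prelim}, we recall the analytic description of the convolutions and prove two elementary lemmas. In \S\ref{sec: general}, we prove Theorem \ref{thm: general}. In \S\ref{sec: continuum}, we compare the finite system with its continuum limit and deduce Theorem \ref{thm: iid}. In \S\ref{sec: edge}, we study the edges and prove Theorems \ref{thm: worst case} and \ref{thm: fixed}. In \S\ref{sec: digraph}, we prove Theorem \ref{thm: digraph}.

\section{Preliminaries} \label{sec: prelim}

\subsection{Transforms and convolutions}

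Let $\h$ be the upper half-plane. For $\mu\in\cP(\R)$ and $z\in\h$, set
\[
G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad K_\mu(z)=z-F_\mu(z).
\]
Then $\im F_\mu(z)\ge\im z$, and $F_\mu(z)/z\to1$ as $z\to\infty$ along any vertical line. Boolean convolution adds $K$-transforms \cite{SpW1997}, and monotone convolution is given by $F_{\mu_1\rhd\mu_2}=F_{\mu_1}\circ F_{\mu_2}$ \cite{Muraki2000,Franz2009}. The arcsine law satisfies $F_\gamma(z)^2=z^2-2$.

\begin{fact}[{\cite[Proposition 2.2]{Maassen1992}}] \label{fact: Maassen}
A measure $\mu\in\cP(\R)$ has mean $0$ and variance $\sigma^2\in(0,\infty)$ if and only if $K_\mu=\sigma^2G_\nu$ for some $\nu\in\cP(\R)$. Every pair $(\sigma^2,\nu)$ occurs.
\end{fact}

We call $\nu$ the \emph{Boolean measure} of $\mu$. Dilating $\mu$ dilates $\nu$ by the same factor, and the symmetric Bernoulli laws have $\nu=\delta_0$.

Let $G=(V,E)$ be a finite digraph without loops, and write $v\rightsquigarrow w$ for $(v,w)\in E$. Adjoin a root $o$ with $o\rightsquigarrow w$ for all $w\in V$. We need only the following property of $G$-convolution.

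\begin{fact}[{\cite{JekelLiu2020,DJW2021}; see \cite[\S4.2]{JOW2024}}] \label{fact: system}
Let $\widehat\mu=\boxplus_G((\mu_v)_{v\in V})$ and $z\in\h$. Then there are numbers $\omega_v$ for $v\in V\cup\{o\}$ with $\im\omega_v\ge\im z$ and $\omega_o=F_{\widehat\mu}(z)$ such that
\begin{equation} \label{eq: system}
\omega_v=z-\sum_{w:\,v\rightsquigarrow w}K_{\mu_w}(\omega_w).
\end{equation}
\end{fact}

For $G=([n],<)$, writing $0$ for the root, this says that $\omega_n=z$ and $\omega_{v-1}=F_{\mu_v}(\omega_v)$. Hence $\widehat\mu=\mu_1\rhd\dots\rhd\mu_n$.

\subsection{Moments in Boolean coordinates}

\begin{lemma} \label{lem: moments}
Let $\mu$ be centered with variance $\sigma^2\in(0,1]$ and Boolean measure $\nu$. Let $d\tau(t)=\sigma^{-2}t^2\,d\mu(t)$. Then for $y>0$,
\begin{equation} \label{eq: transfer}
\left|\int\frac{t^2}{t^2+y^2}\,d\nu(t)-\int\frac{t^2}{t^2+y^2}\,d\tau(t)\right|\le\min\left(1,\frac{\sigma^2}{y^2}\right).
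\end{equation}
Consequently:
\begin{enumerate}
\item For $p=1,2$, we have $\sigma^p+\int\min(1,|t|^p)\,d\nu\le C\int\min(1,|t|^p)\,d\tau$.
\item If one of $\int|t|\,d\nu$ and $\int|t|\,d\tau$ is finite, then they differ by at most $2\sigma$, and $\int t\,d\nu=\int t\,d\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu$ is centered, $z^2G_\mu=z+\sigma^2G_\tau$. Multiplying by $F_\mu=z-\sigma^2G_\nu$ gives
\begin{equation} \label{eq: tau nu}
z(G_\tau-G_\nu)=\sigma^2G_\tau G_\nu.
\end{equation}
At $z=iy$, the right-hand side has modulus at most $\sigma^2/y^2$. Taking real parts proves \eqref{eq: transfer}, since both integrals there lie in $[0,1]$.

(1) We have $\tau([-\sigma/2,\sigma/2])\le1/4$, so $\int\min(1,|t|^p)\,d\tau\ge\frac34(\sigma/2)^p$. For $p=2$, now use \eqref{eq: transfer} with $y=1$. For $p=1$, integrate \eqref{eq: transfer} over $y\in(0,1)$, and note that $\int_0^1t^2(t^2+y^2)^{-1}dy=|t|\arctan(1/|t|)$ is comparable to $\min(1,|t|)$.

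(2) For the first claim, integrate \eqref{eq: transfer} over $y\in(0,\infty)$. For the second, $z^2G_\nu(z)-z\to\int t\,d\nu$ as $z=iy\to\infty$, and likewise for $\tau$, while $z^2(G_\tau-G_\nu)\to0$ by \eqref{eq: tau nu}.
\end{proof}

\subsection{A smoothing inequality}

\begin{notation}
For $\mu\in\cP(\R)$, let $R_\mu(z)=F_\mu(z)^2-(z^2-2)$. We always write $z=x+iy$ and $\bar y=\min(1,y)$.
\end{notation}

Let $U_\mu(x,y)=\frac12+\frac1\pi\int\arctan\frac{x-t}{y}\,d\mu(t)$. Then $\partial_yU_\mu=-\frac1\pi\re G_\mu$ and $U_\mu\to\frac12$ as $y\to\infty$. Hence for any two probability measures,
\begin{equation} \label{eq: U}
U_\mu(x,\eta)-U_{\mu'}(x,\eta)=\frac1\pi\int_\eta^\infty\re(G_\mu-G_{\mu'})(x+iy)\,dy.
\end{equation}

\begin{lemma} \label{lem: smoothing}
Let $x\in\R$, $\kappa=\kappa(x)$, and $\eta>0$. Suppose that $|R_\mu(x+iy)|\le\frac12\max(\kappa,y)$ for all $y\ge\eta$. Then
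\[
|D_\mu(x)|\le\int_\eta^\infty\frac{|R_\mu(x+iy)|}{\max(\kappa,y)^{3/2}}\,dy+\frac{5\eta}{\max(\kappa,\eta)^{1/2}}.
\]
\end{lemma}

\begin{proof}
For real $u$, we have
\[
\left|1_{u\ge0}-\frac12-\frac1\pi\arctan u-\frac1\pi\frac{u}{1+u^2}\right|\le\frac1{1+u^2}.
\]
Indeed, by symmetry we may take $u=\cot\alpha$ with $0<\alpha\le\pi/2$, and then the left-hand side is $\frac2\pi\int_0^\alpha\sin^2s\,ds\le\sin^2\alpha$. Substituting $u=(x-t)/\eta$ and integrating in $t$ gives
\begin{equation} \label{eq: Pleijel}
|\mu((-\infty,x])-U_\mu(x,\eta)|\le2\eta\,|G_\mu(x+i\eta)|,
\end{equation}
and the same holds for $\gamma$.

Next, $|z^2-2|\ge\max(\kappa,y)$. So on the ray $y\ge\eta$, the function $q=F_\mu/F_\gamma$ satisfies $|q^2-1|=|R_\mu|/|z^2-2|\le1/2$. Since $q\to1$ at infinity, continuity forces $\re q>0$ on the ray. Thus $|q-1|\le|q^2-1|$ and $|q|\ge1/\sqrt2$, which give
\[
|G_\mu|\le\sqrt2\,|G_\gamma|\le\frac{\sqrt2}{\max(\kappa,y)^{1/2}},\qquad
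|G_\mu-G_\gamma|\le\frac{\sqrt2\,|R_\mu|}{\max(\kappa,y)^{3/2}}.
\]
Now combine \eqref{eq: U} and \eqref{eq: Pleijel}.
\end{proof}

\section{Summands with different distributions} \label{sec: general}

\subsection{The upper bound}

Fix a normalized family, and let $\widehat\mu=\mu_1\rhd\dots\rhd\mu_n$. For $0\le k<n$, let $h_k$ and $\nu_k$ be the variance and the Boolean measure of $\mu_{n-k}$. The \emph{orbit} of $z\in\h$ is the solution of \eqref{eq: system} listed in reverse order:
\[
z_0=z,\qquad z_{k+1}=z_k-h_kG_{\nu_k}(z_k).
\]
Thus $z_n=F_{\widehat\mu}(z)$ and $\im z_k\ge y$. Squaring gives
\begin{equation} \label{eq: one step}
z_{k+1}^2-z_k^2+2h_k=-2h_k\int\frac{t}{z_k-t}\,d\nu_k(t)+h_k^2G_{\nu_k}(z_k)^2,
\end{equation}
where the integral equals $z_kG_{\nu_k}(z_k)-1$. By Lemma \ref{lem: moments} (1),
\begin{equation} \label{eq: Boolean sum}
\sum_kh_k^{3/2}+\sum_kh_k\int\min(1,|t|)\,d\nu_k\le C\Lambda.
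\end{equation}
Note that $\sum_kh_k\nu_k$ is the Boolean measure of $\mu_1\uplus\dots\uplus\mu_n$, so \eqref{eq: Boolean sum} says in particular that this Boolean convolution is close to the Bernoulli law.

\begin{lemma} \label{lem: general orbit}
There is an absolute constant $A\ge1$ with the following property. If $|x|\le2$ and $\bar y\ge A\sqrt\Lambda$, then $|R_{\widehat\mu}(z)|\le C\Lambda/\bar y^2$. If in addition $|x|\ge1$, then $|R_{\widehat\mu}(z)|\le C\Lambda/\bar y$.
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $A$. Let $R_j=z_j^2-z^2+2\sum_{k<j}h_k$, so that $R_0=0$ and $R_n=R_{\widehat\mu}(z)$. Let $e_k=h_k|z_kG_{\nu_k}(z_k)-1|$.

Suppose that $|R_k|\le1$ for all $k<j$. For these $k$, we have $|z_k|^2\le7+y^2$, and so
\[
\frac{|t|}{|z_k-t|}\le\min\left(\frac{|t|}{y},\,1+\frac{|z_k|}{y}\right)\le\frac5{\bar y}\min(1,|t|).
\]
By \eqref{eq: Boolean sum}, $\sum_{k<j}e_k\le C\Lambda/\bar y$ and $\sum_{k<j}h_k^2|G_{\nu_k}(z_k)|^2\le C\Lambda/y^2$. Summing \eqref{eq: one step} gives $|R_j|\le C\Lambda/\bar y^2\le C/A^2$, which is at most $1$ for large $A$. The first claim follows by induction, and so does the bound $\sum_{k<n}e_k\le C\Lambda/\bar y$.

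Now let $|x|\ge1$, and suppose that $|R_k|\le y$ for all $k<j$. Then $|z_k|^2\ge|\im z_k^2|\ge2|x|y-y\ge y$, so $h_k|G_{\nu_k}(z_k)|\le(h_k+e_k)/\sqrt y$. Using $\Lambda\le\bar y^2$, we obtain
\[
|R_j|\le2\sum_ke_k+\frac2y\sum_kh_k^2+\frac2y\Bigl(\sum_ke_k\Bigr)^2\le\frac{C\Lambda}{\bar y}\le\frac{C\bar y}{A^2}.
\]
This is at most $y$ for large $A$, so the second claim also follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: general}]
Let $\eta=A\sqrt\Lambda$, enlarging $A$ if necessary. We may assume $\eta\le1$, since otherwise the claim is trivial. For $|x|\le2$ and $A$ large, Lemma \ref{lem: general orbit} verifies the hypothesis of Lemma \ref{lem: smoothing}; here we use that $\kappa\ge\sqrt2-1$ when $|x|\le1$. For $|x|\le1$, we get $|D_{\widehat\mu}(x)|\le C\Lambda/\eta+C\eta\le C\sqrt\Lambda$. For $1\le|x|\le2$, we get
\[
|D_{\widehat\mu}(x)|\le C\Lambda+\frac{C}{\max(\kappa,\eta)^{1/2}}\left(\int_\eta^1\frac{\Lambda}{y^2}\,dy+\eta\right)\le\frac{C\sqrt\Lambda}{\max(\kappa,\eta)^{1/2}}.
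\]
For $|x|>2$, we have $|D_{\widehat\mu}(x)|\le\max|D_{\widehat\mu}(\pm2)|$, because $\gamma$ is supported in $(-2,2)$.
\end{proof}

\subsection{Sharpness}

The following example completes the proof of Theorem \ref{thm: general}.

\begin{example}[One summand resonant with the edge] \label{ex: resonance}
Let $\epsilon>0$ be small. Let $\mu_1,\dots,\mu_N$ be centered arcsine laws of variance $(1-\epsilon^2)/N$, and let $\mu_{N+1}$ have variance $\epsilon^2$ and Boolean measure $\delta_{\sqrt2}$. The latter is supported on the roots of $z^2-\sqrt2z-\epsilon^2$, which lie in $[-2,2]$. Hence $L_p\le2^p\epsilon^2$ for large $N$. We have
\[
F_{\widehat\mu}(z)^2=\left(z-\frac{\epsilon^2}{z-\sqrt2}\right)^2-2(1-\epsilon^2).
\]
At $z=\sqrt2+\epsilon u$ with $u\in[\frac14,\frac12]$, this equals $-2\sqrt2\,\epsilon(u^{-1}-u)+O(\epsilon^2)$, which lies in $[-11\epsilon,0)$. So $\widehat\mu$ has density at least $1/(\pi\sqrt{11\epsilon})$ on an interval of length $\epsilon/4$ to the right of the support of $\gamma$. Therefore $d_K(\widehat\mu,\gamma)\ge c\sqrt\epsilon\ge c_pL_p^{1/4}$.
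\end{example}

\section{Comparison with the continuum limit} \label{sec: continuum}

\subsection{An approximate first integral}

From now until \S\ref{sec: digraph}, we consider $\mu^{(n)}$ for a standardized $\mu$, and abbreviate $R=R_{\mu^{(n)}}$ and $D=D_{\mu^{(n)}}$. Let $h=1/n$, and let $\nu$ be the Boolean measure of $\mu$ dilated by $n^{-1/2}$. Then the Boolean convolution of the $n$ summands has $K$-transform $G_\nu$, and the orbit satisfies $z_{k+1}=z_k-hG_\nu(z_k)$. By Lemma \ref{lem: moments} (1),
\begin{equation} \label{eq: iid moments}
\sqrt h+\int\min(1,|t|)\,d\nu\le C\Lambda,\qquad\int\min(1,t^2)\,d\nu\le C\Lambda'.
\end{equation}

As motivation, recall that the continuum limit of $([n],<)$ in the sense of \cite[\S5.1]{JOW2024} is $([0,1],<)$. For this limit, \eqref{eq: system} becomes $\omega(s)=z-\int_s^1G_\nu(\omega(t))\,dt$. Along a solution, a primitive of $2/G_\nu$ changes at the constant rate $2$. When $\nu$ is close to $\delta_0$, we expect $1/G_\nu(z)\approx z-\int(t+\frac{t^2}{z-t})\,d\nu(t)$. This suggests defining
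\[
m=\int_{[-6,6]}t\,d\nu(t),\qquad\Psi(z)=z^2-2mz-2\int_{[-6,6]}t^2\log(z-t)\,d\nu(t),
\]
with the principal branch of the logarithm. We now show that $\Psi$ does decrease by approximately $2$ along the discrete orbit.

\begin{proposition} \label{prop: first integral}
There is an absolute constant $A\ge1$ with the following property. Let $|x|\le2$ and $A\Lambda\le y\le1$, and put $\theta=\Lambda/y$ and $\lambda=\log(e/y)$. Then $|z_n|\le3$ and
\begin{equation} \label{eq: first integral}
|\Psi(z_n)-\Psi(z)+2|\le C(\Lambda'+\Lambda^2\lambda+\theta\Lambda'\lambda).
\end{equation}
In particular,
\begin{equation} \label{eq: R expansion}
|R(z)+2m(z-z_n)|\le C\Lambda'\lambda\qquad\text{and}\qquad|R(z)|\le C(\Lambda+\Lambda'\lambda).
\end{equation}
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute and independent of $A$, and all sums run over $0\le k<n$. Note that $\theta\le1/A$, and $h/y^2\le C\theta^2$ by \eqref{eq: iid moments}.

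\textbf{Step 1: The speed of the orbit.} If $|z_k|\le3$, then $|t|/|z_k-t|\le4\min(1,|t|)/y$. Hence by \eqref{eq: iid moments} and \eqref{eq: one step}, for large $A$,
\begin{equation} \label{eq: speed}
|z_kG_\nu(z_k)-1|\le C\theta\le1,\qquad|z_{k+1}^2-z_k^2+2h|\le C\theta h\le h.
\end{equation}
By induction, $|z_k|^2\le5+3kh\le9$ for all $k\le n$, so \eqref{eq: speed} holds at every step. In particular, $\re z_k^2$ decreases by at least $h$ at each step.

\textbf{Step 2: The time spent near a real point.} We claim that
\begin{equation} \label{eq: occupation}
h\sum_k\frac1{|z_k||z_k-t|}\le C\lambda\qquad\text{for all }t\in\R.
\end{equation}
Let $\phi(u)=3\min(y^{-2},u^{-1})$. The product $|z_k||z_k-t|$ is always at least $y^2$. It is at least $|z_k^2-t^2|/3$ if $|t|\le2|z_k|$, and at least $|z_k|^2$ otherwise. Therefore,
\[
\frac1{|z_k||z_k-t|}\le\phi(|\re z_k^2-t^2|)+\phi(|\re z_k^2|).
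\]
The $n$ numbers $\re z_k^2$ are $h$-separated and $\phi$ is nonincreasing. So for every real $a$,
\[
h\sum_k\phi(|\re z_k^2-a|)\le2h\sum_{j=0}^{n-1}\phi(jh)\le2h\phi(0)+2\int_0^1\phi(u)\,du\le C\lambda,
\]
which proves \eqref{eq: occupation}.

\textbf{Step 3: Summing the errors.} Define
\[
S=h\sum_k\frac1{z_k},\qquad T(t)=h\sum_k\frac1{z_k(z_k-t)},\qquad\text{so that}\qquad h\sum_k\frac1{z_k-t}=S+tT(t).
\]
By \eqref{eq: occupation} and $|z_k|\le3$, both $S$ and $T(t)$ are $O(\lambda)$. Now sum \eqref{eq: one step} over $k$. For $|t|>6$, we have $|t/(z_k-t)|\le2$, so these $t$ contribute $O(\Lambda')$. Since $|G_\nu(z_k)|\le2/|z_k|$, the terms $h^2G_\nu(z_k)^2$ contribute $O(h\lambda)=O(\Lambda^2\lambda)$. Thus,
\begin{equation} \label{eq: R S T}
R(z)=-2mS-2\int_{[-6,6]}t^2T(t)\,d\nu(t)+O(\Lambda'+\Lambda^2\lambda).
\end{equation}

\textbf{Step 4: Evaluating $S$ and $T$.} Both sums nearly telescope. First,
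\[
z-z_n=h\sum_kG_\nu(z_k)=\int_{[-6,6]}(S+tT(t))\,d\nu(t)+O(\Lambda')=S+O(\Lambda\lambda).
\]
Second, let $u_k=hG_\nu(z_k)/(z_k-t)$. Then $|u_k|\le h/y^2\le C\theta^2\le1/2$, and by \eqref{eq: speed},
\[
\log(z_k-t)-\log(z_{k+1}-t)=-\log(1-u_k)=\frac{h}{z_k(z_k-t)}\,(1+O(\theta)).
\]
Summing and using \eqref{eq: occupation} gives $T(t)=\log(z-t)-\log(z_n-t)+O(\theta\lambda)$.

We substitute these two formulas into \eqref{eq: R S T}. Since $|m|\le C\Lambda$ and $\int_{[-6,6]}t^2\,d\nu\le C\Lambda'$, we obtain \eqref{eq: first integral}. Finally, \eqref{eq: R expansion} follows because $\Lambda^2\le\Lambda'$ and both logarithms are $O(\lambda)$ for $|t|\le6$.
\end{proof}

\subsection{Proof of the main estimate}

\begin{notation}
We write $\rho=\Lambda+\Lambda'\log(e/\Lambda)$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{thm: iid}]
Since $|D|\le1$ and $W_1(\mu^{(n)},\gamma)\le2$, we may assume that $\Lambda$ is smaller than a suitable absolute constant. As in \S\ref{sec: general}, it suffices to prove the pointwise bounds for $|x|\le2$.

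Let $\eta=A\Lambda$. Using Proposition \ref{prop: first integral} for $y\le1$ and Lemma \ref{lem: general orbit} for $y\ge1$, we have
\[
|R(x+iy)|\le C_0\bigl(\Lambda+\Lambda'\log(e/\bar y)\bigr)\le C_0\rho\qquad\text{for }y\ge\eta,
\]
where $C_0\ge1$ is absolute. Let $\kappa_0=2C_0\rho$. Because $\Lambda$ is small, $\Lambda\le\kappa_0\le\sqrt\Lambda\le1/2$. If $\kappa=\kappa(x)\ge\kappa_0$, then Lemma \ref{lem: smoothing} gives
\[
|D(x)|\le C\int_0^\infty\frac{\Lambda+\Lambda'\log(e/\bar y)}{\max(\kappa,y)^{3/2}}\,dy+\frac{C\Lambda}{\sqrt\kappa}
\le C\,\frac{\Lambda+\Lambda'\log(e/\kappa)}{\sqrt\kappa}\le C\sqrt\rho.
\]
If $\kappa<\kappa_0$, then $x$ lies between the two points at distance $\kappa_0$ from the nearest edge. The interval between them has $\gamma$-measure at most $C\sqrt{\kappa_0}$, so monotonicity of distribution functions gives $|D(x)|\le C\sqrt\rho$ again. This proves the bound on $d_K$. It also proves \eqref{eq: nonuniform} for $\kappa<\kappa_0$, since then $\log(e/\kappa)\ge\frac12\log(e/\Lambda)$, and so the fraction in \eqref{eq: nonuniform} is at least $\rho/(2\sqrt{\kappa_0})\ge c\sqrt\rho$.

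Integrating \eqref{eq: nonuniform} gives $\int_{-2}^2|D|\,dx\le C\Lambda$. The measures $\mu^{(n)}$ and $\gamma$ have the same second moment, so $\int xD(x)\,dx=0$. Also, $xD(x)\le0$ for $|x|>2$. Hence $\int_{|x|>2}|xD(x)|\,dx=\int_{-2}^2xD(x)\,dx\le C\Lambda$, and the bound on $W_1$ follows.
\end{proof}

\begin{example}[The Wasserstein rate is attained]
Let $\mu$ have Boolean measure $\delta_1$, so that $z_{k+1}=z_k-h/(z_k-\sqrt h)$. A real orbit starting at $|z|>4$ stays in $\{|z|\ge3\}$, so $\mu^{(n)}$ is supported in $[-4,4]$. Expanding at infinity gives $z_n=z-z^{-1}-n^{-1/2}z^{-2}+O(z^{-3})$, so the third moment of $\mu^{(n)}$ is $n^{-1/2}$. Since $x^3$ is $48$-Lipschitz on $[-4,4]$, we get $W_1(\mu^{(n)},\gamma)\ge1/(48\sqrt n)$.
\end{example}

\section{Edge asymptotics and applications} \label{sec: edge}

\subsection{The displacement of the edge}

Let $d_K^+(\mu)=\sup_{x\ge0}|D_\mu(x)|$. Then $d_K(\mu,\gamma)$ is the larger of the values of $d_K^+$ at $\mu$ and at its reflection. Reflection commutes with monotone convolution, so it suffices to study the right edge. The next lemma says that if $R_\mu$ is nearly a real constant near $\sqrt2$, then $\mu$ looks there like a translate of $\gamma$.

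\begin{lemma} \label{lem: edge}
Let $\mu_j\in\cP(\R)$, $0<r_j\to0$, and $a\in\R$. Suppose that
\begin{enumerate}
\item[(a)] for some $M$, we have $|D_{\mu_j}(x)|\le Mr_j/\sqrt{\kappa(x)}$ whenever $\kappa(x)\ge r_j$;
\item[(b)] $R_{\mu_j}(\sqrt2+r_j\zeta)/r_j\to-2\sqrt2\,a$ for all $\zeta$ in a nonempty open subset of $\h$.
\end{enumerate}
Then $r_j^{-1/2}d_K^+(\mu_j)\to2^{1/4}\pi^{-1}\sqrt{|a|}$.
\end{lemma}

\begin{proof}
Let $\tilde\mu_j(B)=r_j^{-1/2}\mu_j(\sqrt2+r_jB)$. Its Cauchy transform is $g_j(\zeta)=r_j^{1/2}G_{\mu_j}(\sqrt2+r_j\zeta)$. By (b), $g_j(\zeta)^{-2}\to2\sqrt2(\zeta-a)$ on an open set. Since $1/g_j$ takes values in $\h$, it follows that
\[
g_j(\zeta)\to g(\zeta):=\bigl(2\sqrt2(\zeta-a)\bigr)^{-1/2}
\]
on that set, and then on all of $\h$ by the theorems of Montel and Vitali. The measures $(1+u^2)^{-1}d\tilde\mu_j(u)$ have bounded mass $-\im g_j(i)$. Each of their weak limit points on $\R\cup\{\infty\}$ gives a Herglotz representation of $-\im g$, and this representation is unique. Hence $\tilde\mu_j$ converges vaguely to the measure with density $\pi^{-1}(2\sqrt2(a-u))^{-1/2}$ on $(-\infty,a)$.

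The same argument applies to $\gamma$, with $a=0$. The limits have no atoms, so uniformly for $u$ and $v$ in bounded sets,
\[
\frac{D_{\mu_j}(\sqrt2+r_ju)-D_{\mu_j}(\sqrt2+r_jv)}{\sqrt{r_j}}\to f(u)-f(v),\qquad
f(u):=\frac{2^{1/4}}\pi\left(\sqrt{(-u)_+}-\sqrt{(a-u)_+}\right).
\]
Fix $v>1+|a|$. Then $f(v)=0$ and $\max_{|u|\le v}|f(u)|=2^{1/4}\pi^{-1}\sqrt{|a|}$. By (a), for large $j$ we have $r_j^{-1/2}|D_{\mu_j}(x)|\le M/\sqrt v$ for all $x\ge0$ with $|x-\sqrt2|\ge vr_j$. So every limit point of $r_j^{-1/2}d_K^+(\mu_j)$ is within $M/\sqrt v$ of the claimed value. Now let $v\to\infty$.
\end{proof}

The two correction terms in $\Psi$ give two mechanisms that move the edge. One is the mean of $\nu$, and the other is the mass of $\nu$ near $\sqrt2$.

\begin{proposition} \label{prop: edge}
Consider a sequence of triples $(\mu,n,r)$ with $\mu$ standardized, $0<r\to0$, and $\rho=O(r)$.
\begin{enumerate}
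\item If $\Lambda'\log(e/\Lambda)=o(r)$, then $d_K^+(\mu^{(n)})=2^{1/4}\pi^{-1}\sqrt{|m|}+o(\sqrt r)$.
\item If $\Lambda=o(r)$, then $d_K^+(\mu^{(n)})=\pi^{-1}\sqrt{|s|}+o(\sqrt r)$, where
\[
s=\int_{[-6,6]}t^2\log\frac1{|\sqrt2+ir-t|}\,d\nu(t).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Hypothesis (a) of Lemma \ref{lem: edge} follows from \eqref{eq: nonuniform} and $\Lambda\le\rho=O(r)$. Fix $\zeta$ with $\im\zeta>A\sup(\Lambda/r)$, and let $z=\sqrt2+r\zeta$. Implied constants may now depend on $\zeta$. Proposition \ref{prop: first integral} eventually applies to $z$, with $\lambda\le\log(e/\Lambda)$. It gives $R(z)=O(r)$, and hence $z_n=O(\sqrt r)$.

(1) Since $m=O(r)$, it suffices to consider subsequences along which $m/r\to a$. By \eqref{eq: R expansion}, $R(z)/r\to-2\sqrt2\,a$, and Lemma \ref{lem: edge} applies.

(2) Here $\theta\to0$ and $m=o(r)$, and the right-hand side of \eqref{eq: first integral} is $o(r)$. The imaginary parts of the logarithms in $\Psi$ are bounded, so they contribute $O(\Lambda')=o(r)$. Thus,
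\[
R(z)=-2\int_{[-6,6]}t^2\log|z-t|\,d\nu(t)+2\int_{[-6,6]}t^2\log|z_n-t|\,d\nu(t)+o(r).
\]
The difference $\log|z-t|-\log|\sqrt2+ir-t|$ is bounded uniformly in $t$, so the first term is $2s+o(r)$. For the second term, we claim that $t\log|z_n-t|$ is uniformly bounded on $[-6,6]$. If $|t|\le2|z_n|$, it is $O(\sqrt r\log(1/r))$, because $r\im\zeta\le|z_n-t|\le9$. Otherwise, $|t|/2\le|z_n-t|\le2|t|$. So the second term is $O(\Lambda)$, and $R(z)=2s+o(r)$.

Finally, $|s|\le C\Lambda'\log(e/r)=O(r)$. Along a subsequence with $s/r\to b$, Lemma \ref{lem: edge} applies with $a=-b/\sqrt2$, and this proves the claim.
\end{proof}

\subsection{The worst case}

\begin{proof}[Proof of Theorem \ref{thm: worst case}]
Consider any sequence of triples $(\mu,n,L)$ with $\beta_3(\mu)/\sqrt n\le L\to0$, and let $r=L\log(1/L)$. Since $\Lambda'\le\Lambda\le L$, Proposition \ref{prop: edge} (2) applies. We use Lemma \ref{lem: moments} for the dilated summand, for which $\sigma^2=h$ and $\int|t|\,d\tau=\beta_3(\mu)/\sqrt n$.

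For the upper bound, integrate \eqref{eq: transfer} over $y>\sqrt L$. Since $\beta_3(\mu)\ge1$, we have $h\le L^2$, and so
\[
\int|t|\arctan\bigl(|t|/\sqrt L\bigr)\,d\nu(t)\le\frac\pi2L+L^{3/2}.
\]
Hence $\int_{|t|\ge1}|t|\,d\nu\le(1+o(1))L$. Fix $\epsilon\in(0,\frac13)$. In the integral defining $s$, the region $|t-\sqrt2|>\epsilon$ contributes $O_\epsilon(L)=o(r)$. On the remaining region, for small $L$, the integrand lies between $0$ and $(\sqrt2+\epsilon)\,t\log(1/L)$. Since $\epsilon$ is arbitrary, $|s|\le(\sqrt2+o(1))r$. The same holds for the reflected measures, so $d_K(\mu^{(n)},\gamma)\le(2^{1/4}\pi^{-1}+o(1))\sqrt r$.

For the lower bound, given a small $L$, take $n\ge L^{-4}$ and $p=(L-2L^2)/\sqrt2$. By Fact \ref{fact: Maassen}, we can choose $\mu$ so that $\nu=(1-p)\delta_0+p\delta_{\sqrt2}$. By Lemma \ref{lem: moments} (2), $\beta_3(\mu)/\sqrt n\le\sqrt2\,p+2\sqrt h\le L$. Here $s=2p\log(1/r)=(\sqrt2+o(1))r$, so the upper bound is asymptotically attained.
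\end{proof}

\subsection{A fixed distribution}

\begin{proof}[Proof of Theorem \ref{thm: fixed}]
If $\beta_3(\mu)<\infty$, then $cn^{-1/2}\le\Lambda\le\beta_3(\mu)n^{-1/2}$ by \eqref{eq: iid moments}. In particular, $\log(e/\Lambda)\le C\log(e+\sqrt n)$. Also, $\Lambda'=\int x^2\min(1,x^2/n)\,d\mu$.

(1) The functions $\sqrt n\min(1,x^2/n)$ are bounded by $|x|$ and tend to $0$ pointwise. So $\Lambda'=o(n^{-1/2})$, and the claim follows from Theorem \ref{thm: iid}.

(2) Since $\log(e+u)/u$ is decreasing, we have
\[
\sqrt n\,\log(e+\sqrt n)\min(1,x^2/n)\le|x|\log(e+|x|).
\]
By dominated convergence, $\Lambda'\log(e/\Lambda)=o(n^{-1/2})$. By Lemma \ref{lem: moments} (2), $\sqrt n\,m\to\int x^3\,d\mu$. Now apply Proposition \ref{prop: edge} (1) with $r=n^{-1/2}$ to $\mu$ and to its reflection.

(3) We combine the extremal examples from the previous proof on a sparse sequence of scales. Let
\[
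W(t)=\int_0^\infty\frac{t^2}{t^2+y^2}\,g(y)\,dy=|t|\int_0^\infty\frac{g(|t|u)}{1+u^2}\,du.
\]
Then $W(t)\ge\frac\pi4|t|g(|t|)$, and $W(t)=o(t\log t)$ as $t\to\infty$ by dominated convergence. Set $t_0=p_0=1$. For $j\ge1$, choose an integer $n_j$ so large that $t_j=\sqrt{2n_j}$ and $p_j=2^j/(t_j\log t_j)$ satisfy
\[
t_j\ge4t_{j-1},\qquad W(t_j)\le4^{-j}t_j\log t_j,\qquad t_{j-1}^2/n_j\le p_j\le p_{j-1}/2.
\]
Let $\mu$ be the standardized measure whose Boolean measure has mass $p_j$ at $t_j$ for each $j\ge1$ and the remaining mass at $0$. Integrating \eqref{eq: transfer} against $g(y)\,dy$ gives
\[
\frac\pi4\int|x|^3g(|x|)\,d\mu\le\sum_{j\ge1}p_jW(t_j)+\int_0^\infty\min(1,y^{-2})g(y)\,dy<\infty.
\]

Now take $n=n_j$ and $r=p_j\log t_j=2^j/t_j$. Since $t_j\ge4^j$, we have $r\le t_j^{-1/2}$. Also, $\Lambda=O(1/t_j)=o(r)$. Applying \eqref{eq: transfer} with $y=1$ to the dilated summand,
\[
\Lambda'\le2h+2\int\min(1,t^2)\,d\nu\le2h+\frac{2t_{j-1}^2}{n_j}+2\sum_{i\ge j}p_i\le8p_j.
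\]
Thus $\rho=O(r)$, and Proposition \ref{prop: edge} (2) applies. The measure $\nu$ has mass $p_j$ at $\sqrt2$, and the logarithm in the definition of $s$ is bounded below on $[-6,6]$. Hence
\[
s\ge2p_j\log(1/r)-C\Lambda'\ge(1-o(1))r.
\]
So for large $j$, we have $d_K(\mu^{(n_j)},\gamma)\ge c\sqrt r\ge c\,2^{j/2}n_j^{-1/4}$.
\end{proof}

\section{General digraphs} \label{sec: digraph}

\subsection{Stability of the convolution}

For a general digraph, we have no first integral. We use instead an explicit counterpart of the equicontinuity estimate that \cite{JOW2024} takes from \cite{DJW2021}. Its proof is a contraction argument in the hyperbolic metric, of the kind used for the quadratic vector equation in \cite{AEK2019}.

\begin{lemma} \label{lem: stability}
Let $\widehat\mu$ and $\widehat\mu'$ be the $G$-convolutions of two normalized families $(\mu_v)$ and $(\mu_v')$. Then
\[
|G_{\widehat\mu}(z)-G_{\widehat\mu'}(z)|\le\frac{4\epsilon}{y^2},\qquad\text{where }\epsilon=\sum_{v\in V}\,\sup_{\im\omega\ge y}|K_{\mu_v}(\omega)-K_{\mu_v'}(\omega)|.
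\]
\end{lemma}

\begin{proof}
The left-hand side is at most $2/y$, so assume $\epsilon\le y/2$. Let $(\omega_v)$ and $(\omega_v')$ be the two solutions from Fact \ref{fact: system}. We view the second as a solution of the first system with perturbed spectral parameters:
\[
\omega_v'=z_v-\sum_{w:\,v\rightsquigarrow w}K_{\mu_w}(\omega_w'),\qquad|z_v-z|\le\epsilon.
\]
For $a,b\in\h$, let $q(a,b)=|a-b|/\sqrt{\im a\,\im b}$. Then $q(z,z_v)\le2\epsilon/y$. By Fact \ref{fact: Maassen} and the Cauchy--Schwarz inequality,
\[
|K_{\mu_w}(a)-K_{\mu_w}(b)|\le q(a,b)\,|\im K_{\mu_w}(a)|^{1/2}|\im K_{\mu_w}(b)|^{1/2}.
\]
Let $Q$ be the maximum of $q(\omega_v,\omega_v')$ over $V\cup\{o\}$. If $Q>2\epsilon/y$, then for every $v$,
\[
|\omega_v-\omega_v'|<Q\Bigl(\sqrt{\im z\,\im z_v}+\sum_{w:\,v\rightsquigarrow w}|\im K_{\mu_w}(\omega_w)|^{1/2}|\im K_{\mu_w}(\omega_w')|^{1/2}\Bigr)\le Q\sqrt{\im\omega_v\,\im\omega_v'},
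\]
again by Cauchy--Schwarz. This is a contradiction, so $Q\le2\epsilon/y$. Hence $|1/\omega_o-1/\omega_o'|\le Q/y\le2\epsilon/y^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: digraph}]
Let $\widehat\mu=\boxplus_G((\mu_v)_{v\in V})$. For $\im\omega\ge y$, we have
\[
\left|\frac1{\omega-t}-\frac1\omega\right|\le\min\left(\frac{|t|}{y^2},\frac2y\right)\le\frac{2\min(1,|t|)}{y\bar y}.
\]
So Lemma \ref{lem: stability} and \eqref{eq: Boolean sum} give $|G_{\widehat\mu}-G_{\gamma_G}|\le C\Lambda/(y^3\bar y)$. Therefore,
\[
H(z)=\frac1\pi\int_0^\infty(G_{\widehat\mu}-G_{\gamma_G})(z+is)\,ds
\]
is holomorphic on $\h$, with $|H(z)|\le C\Lambda/y^3$ for $y\le1$. By \eqref{eq: U}, as $y\to0$, the function $\re H(x+iy)$ converges boundedly almost everywhere to $f(x)=\widehat\mu((-\infty,x])-\gamma_G((-\infty,x])$.

We now use the standard argument for boundary values of holomorphic functions of polynomial growth. Let $\eta=\Lambda^{1/4}$ and $a\in\R$. Choose a smooth probability density $\phi$ supported in $[a,a+\eta]$ with $\|\phi^{(k)}\|_{L^1}\le C\eta^{-k}$ for $k\le4$. Let $\Phi(y)=\int\phi(x)H(x+iy)\,dx$. By the Cauchy--Riemann equations and integration by parts, $|\Phi^{(k)}(y)|\le C\Lambda\eta^{-k}y^{-3}$ for $y\le1$. For $0<y<\eta$, Taylor's formula at $\eta$ gives
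\[
|\Phi(y)|\le\sum_{k=0}^3\eta^k|\Phi^{(k)}(\eta)|+\int_y^\eta s^3|\Phi^{(4)}(s)|\,ds\le\frac{C\Lambda}{\eta^3}=C\eta.
\]
Letting $y\to0$, we get $|\int\phi f\,dx|\le C\eta$. Thus $\widehat\mu((-\infty,a])\le\gamma_G((-\infty,a+\eta])+C\eta$, and the same holds with the two measures exchanged. Hence $d_L(\widehat\mu,\gamma_G)\le C\eta$.
\end{proof}

\subsection{Sharpness}

The exponent is already attained by a partial order, that is, for BM-independence \cite{JW2010}. This completes the proof of Theorem \ref{thm: digraph}.

\begin{example}[A star]
Let $V=\{0,\dots,N\}$, with edges $0\rightsquigarrow j$ for $j\ge1$. For $0<\eta\le1/16$, let
\[
\mu_0=(1-\eta)\delta_0+\tfrac\eta2(\delta_{-\eta}+\delta_\eta),\qquad b=\sqrt{1-\eta^3}.
\]
Let $\mu_1,\dots,\mu_N$ be symmetric Bernoulli laws of variance $b^2/N$. Then $L_3\le2\eta^4$ for large $N$. By \eqref{eq: system},
\[
G_{\widehat\mu}(z)=G_{\mu_0}(z-b^2/z)=\int\frac{z}{z^2-az-b^2}\,d\mu_0(a).
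\]
The integrand is the Cauchy transform of a two-point law. Its upper atom lies in $[b+a/2,b+|a|]$, and has mass at least $1/2$ when $a\ge0$. So $\widehat\mu([b+\eta/2,\infty))\ge\eta/4$. The same formula shows that $\gamma_G$ is supported in $(-\infty,b+\eta^{3/2}]$, and $\eta^{3/2}\le\eta/4$. Therefore $d_L(\widehat\mu,\gamma_G)\ge\eta/4\ge cL_3^{1/4}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AEK2019} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem. Amer. Math. Soc. \textbf{261} (2019).

\bibitem{AW2014} M. Anshelevich and J. D. Williams, \emph{Limit theorems for monotonic convolution and the Chernoff product formula}, Int. Math. Res. Not. IMRN (2014).

\bibitem{ABT2022} O. Arizmendi, M. Banna, and P.-L. Tseng, \emph{Quantitative estimates for operator-valued and infinitesimal Boolean and monotone central limit theorems}, arXiv preprint, 2022.

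\bibitem{AS2018} O. Arizmendi and M. Salazar, \emph{A Berry--Esseen type limit theorem for Boolean convolution}, Arch. Math. \textbf{111} (2018).

\bibitem{ASW2021} O. Arizmendi, M. Salazar, and J.-C. Wang, \emph{Berry--Esseen type estimate and return sequence for parabolic iteration in the upper half-plane}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Chistyakov2002} G. P. Chistyakov, \emph{A new asymptotic expansion and asymptotically best constants in Lyapunov's theorem, I--III}, Theory Probab. Appl. \textbf{46}--\textbf{47} (2002--2003).

\bibitem{CG2008} G. P. Chistyakov and F. G\"otze, \emph{Limit theorems in free probability theory. I}, Ann. Probab. \textbf{36} (2008).

\bibitem{DJW2021} E. Davis, D. Jekel, and Z. Wang, \emph{Tree convolution for probability distributions with unbounded support}, arXiv:2102.01214.

\bibitem{Esseen1956} C.-G. Esseen, \emph{A moment inequality with an application to the central limit theorem}, Skand. Aktuarietidskr. \textbf{39} (1956).

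\bibitem{Franz2009} U. Franz, \emph{Monotone and Boolean convolutions for non-compactly supported probability measures}, Indiana Univ. Math. J. \textbf{58} (2009).

\bibitem{JekelLiu2020} D. Jekel and W. Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. \textbf{553} (2020).

\bibitem{JOW2024} D. Jekel, L. Oussi, and J. Wysocza\'nski, \emph{General limit theorems for mixtures of free, monotone, and Boolean independence}, arXiv preprint, 2024.

\bibitem{Kargin2007} V. Kargin, \emph{Berry--Esseen for free random variables}, J. Theoret. Probab. \textbf{20} (2007).

\bibitem{Maassen1992} H. Maassen, \emph{Addition of freely independent random variables}, J. Funct. Anal. \textbf{106} (1992).

\bibitem{MS2026free} M. Maejima and N. Sakuma, \emph{The Berry--Esseen estimate in the free central limit theorem}, arXiv:2608.05866.

\bibitem{MS2026Boolean} M. Maejima and N. Sakuma, \emph{The Berry--Esseen estimate in the Boolean central limit theorem}, arXiv:2610.39743.

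\bibitem{Muraki2000} N. Muraki, \emph{Monotonic convolution and monotonic L\'evy--Hin\v{c}in formula}, preprint, 2000.

\bibitem{Muraki2001} N. Muraki, \emph{Monotonic independence, monotonic central limit theorem and monotonic law of small numbers}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001).

\bibitem{Muraki2003} N. Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{6} (2003).

\bibitem{Neufeld2023} L. Neufeld, \emph{Weighted sums and Berry--Esseen type estimates in free probability theory}, arXiv:2303.06489.

\bibitem{Pleijel1963} \AA. Pleijel, \emph{On a theorem by P. Malliavin}, Israel J. Math. \textbf{1} (1963).

\bibitem{SpW1997} R. Speicher and R. Woroudi, \emph{Boolean convolution}, Free Probability Theory, Fields Inst. Commun. \textbf{12} (1997), 267--279.

\bibitem{Wang2014} J.-C. Wang, \emph{The central limit theorem for monotone convolution with applications to free L\'evy processes and infinite ergodic theory}, Indiana Univ. Math. J. \textbf{63} (2014).

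\bibitem{JW2010} J. Wysocza\'nski, \emph{bm-independence and bm-central limit theorems associated with symmetric cones}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010).

\end{thebibliography}

\end{document}
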